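\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\prt}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\strc}{\stackrel{\star}{,}}
\newcommand{\kt}{\tilde{k}}
\newcommand{\ep}{\epsilon}

\title{UV/IR Mixing beyond One Loop in Noncommutative QED\\
for an Arbitrary Seiberg-Witten Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the on-shell photon self-energy of noncommutative QED with $N_f$
massive charged fermions, exactly in $\theta$ and to all orders
$e^2(e^2N_f)^n$. The result is the same for every $\theta$-exact Seiberg-Witten
map, and in particular for every integration path in $\theta$-space. Charged
fermions do not contribute to UV/IR mixing at one loop, but they do from two
loops on. We obtain their complete two-loop contribution in closed form. In the
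infrared it multiplies the known one-loop pole by $1-\alpha N_f/2\pi$. The
leading logarithms of the higher orders replace $\alpha$ in this factor by the
running coupling at the scale $1/|\theta k|$.
\end{abstract}

\section{Introduction}

In a field theory on a spacetime with
$[\hat{x}^{\mu},\hat{x}^{\nu}]=i\theta^{\mu\nu}$, a nonplanar loop with external
momentum $k$ is cut off at the scale $1/|\kt|$, where
$\kt^{\mu}=\theta^{\mu\nu}k_{\nu}$. Ultraviolet divergences then return as
singularities at small $k$, which is known as UV/IR mixing \cite{MRS}. In
noncommutative QED (NCQED) the one-loop photon self-energy has the pole
$-(2e^2/\pi^2)\,\kt_{\mu}\kt_{\nu}/\kt^4$, which makes one polarization tachyonic
\cite{Hayakawa,MST,Ruiz}. The pole comes from the photon and ghost loops. Fermions
in the fundamental representation give only planar diagrams at this order
\cite{Hayakawa}, and they are usually left out of discussions of the mixing (see
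e.g.\ \cite{VanRaamsdonk}).

The Seiberg-Witten map \cite{SW} rewrites the theory in terms of ordinary gauge
fields. Schupp and You \cite{SY} showed that the mixing survives if the map is
not expanded in $\theta$. Raasakka and Tureanu \cite{RT} treated charged fermions
and found a quadratic infrared singularity at one loop. They integrated the map
along a straight path in $\theta$-space, and asked whether another path could
remove the singularity. The question is natural, since the map is far from unique
\cite{Asakawa,Suo}, and cancellations of the one-loop pole were later reported in
models with free parameters \cite{HTY}.

The strongest general result is due to Mart\'in, Trampeti\'c and You \cite{MTY}.
For $U(N)$ Yang-Mills theory with adjoint matter they showed that, in dimensional
regularization, the on-shell effective action is the same before and after the
map at every loop order, and they evaluated its two-point part at one loop. With
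charged fermions, equality of the tree amplitudes was proved in \cite{TY}. It is
also known that the poles of the photon propagator are gauge independent to all
orders \cite{BDF}. These results do not determine the singularity beyond one
loop. Higher loops have been studied for scalar theories \cite{Kiem}, for the
Wilsonian action in the matrix formulation \cite{Nicholson}, and for NCQED in two
dimensions \cite{GVB}. We know of no calculation of a higher-loop term of the
on-shell pole in four-dimensional NCQED.

In this paper we calculate the on-shell self-energy through the first nontrivial
order in $1/N_f$. This comprises, for every $\ell$, all $\ell$-loop diagrams with
$\ell-1$ closed fermion loops, and hence the whole fermionic contribution at two
loops for any $N_f$. We first adapt the equivalence argument of Ref.~\cite{MTY} to
these diagrams and to an arbitrary map. This answers the question of
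Ref.~\cite{RT}, and it shows that the singularity found there in the fermion loop
cancels. We then sum the diagrams. The main results are the all-order formula
(\ref{eq:main})--(\ref{eq:C}), its two-loop term
(\ref{eq:twoloop})--(\ref{eq:h}), and its infrared limit (\ref{eq:cn}).

\section{$\theta$-exact Seiberg-Witten maps along arbitrary paths}

We use Euclidean notation in $d$ dimensions and take $\theta^{0i}=0$, which avoids
problems with unitarity \cite{GM}. An on-shell photon has $k=(iE,\mathbf{k})$ with
$k^2=0$, and $\kt$ is real. On plane waves $\chi_k(x)=e^{ik\cdot x}$ the Moyal
product is
\begin{equation}\label{eq:star}
 \chi_k\star\chi_q=e^{\frac{i}{2}q\cdot\kt}\chi_{k+q}\,,\qquad
 \chi_q\star\chi_k=e^{-\frac{i}{2}q\cdot\kt}\chi_{k+q}\,.
\end{equation}
With the coupling absorbed into the gauge field, the gauge transformations are
\begin{equation}
 \delta\hat{A}_{\mu}=\nabla_{\mu}\hat{\Lambda}
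 :=\prt_{\mu}\hat{\Lambda}-i[\hat{A}_{\mu}\strc\hat{\Lambda}]\,,\qquad
 \delta\hat{\Psi}=i\hat{\Lambda}\star\hat{\Psi}\,.
\end{equation}
We write $R=R[\hat{A}]$ for the operator
$\hat{\Lambda}\mapsto\nabla_{\mu}\hat{\Lambda}$, and $R_0=R[0]$.

Let $\theta(s)$ be a piecewise smooth path from $0$ to $\theta$. A Seiberg-Witten
map is obtained by solving \cite{SW,RT}
\begin{align}
 \prt_s\hat{A}_{\mu}&=-\tfrac14\dot{\theta}^{\rho\sigma}
   \{\hat{A}_{\rho}\strc\prt_{\sigma}\hat{A}_{\mu}+\hat{F}_{\sigma\mu}\}\,,\qquad
 \prt_s\hat{\Lambda}=-\tfrac14\dot{\theta}^{\rho\sigma}
   \{\hat{A}_{\rho}\strc\prt_{\sigma}\hat{\Lambda}\}\,,\nonumber\\
 \prt_s\hat{\Psi}&=-\tfrac12\dot{\theta}^{\rho\sigma}
   \big[\hat{A}_{\rho}\star\prt_{\sigma}\hat{\Psi}
   +\tfrac12(\prt_{\sigma}\hat{A}_{\rho})\star\hat{\Psi}\big]\,,
\end{align}
where
$\hat{F}_{\mu\nu}=\prt_{\mu}\hat{A}_{\nu}-\prt_{\nu}\hat{A}_{\mu}
-i[\hat{A}_{\mu}\strc\hat{A}_{\nu}]$, the products are taken at $\theta(s)$, and
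the initial values are the ordinary fields $(A,\Lambda,\Psi)$. Iteration in powers
of $A$ gives translation invariant formal series
\begin{equation}\label{eq:map}
 \hat{A}[A]=A+\mathcal{O}(A^2)\,,\qquad \hat{\Lambda}=L[A]\Lambda\,,\qquad
 \hat{\Psi}=M[A]\Psi\,,
\end{equation}
where $L$ and $M$ are linear operators with $L[0]=M[0]=1$. The kernels of these
series are integrals, over the path parameters, of polynomials in the momenta
multiplied by phases. In terms of $J=\delta\hat{A}/\delta A$, the condition that
gauge orbits go to gauge orbits reads
\begin{equation}\label{eq:orbit}
 J R_0=R\,L\,.
\end{equation}
We shall use only (\ref{eq:map}) and (\ref{eq:orbit}). By an \emph{arbitrary map}
we mean any gauge orbit preserving map with these two properties. This includes
all paths, and also the covariant terms that can be added to the map
\cite{Asakawa,Suo}.

Loop integrals are dimensionally regularized, and on-shell conditions are imposed
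before $d\to4$, as in \cite{MTY}. Loop momenta may then be shifted, so that
functional traces are cyclic and $\Tr\ln XY=\Tr\ln X+\Tr\ln Y$. In the path
integral over the ordinary fields we include the Jacobian of the map,
\begin{equation}\label{eq:jac}
 \det J\;(\det L)^{-1}\,(\det\bar{M}M)^{-N_f}\,,
\end{equation}
where $\bar{M}$ is the operator that maps $\bar{\Psi}$, and $\det L$ comes from the
volume of the gauge group.\footnote{The Jacobian contains no propagators and is
customarily set to one in dimensional regularization; see \cite{MTY} for a
detailed discussion. Its contribution to the one-loop self-energy, for instance,
consists of integrals $\int\dd^dq\,(\text{polynomial})\,e^{iq\cdot y}$, which
vanish in this scheme. Our theory is therefore that of Ref.~\cite{RT}. Keeping
(\ref{eq:jac}) spares us from evaluating such integrals, since they cancel
identically.}

\section{NCQED via Seiberg-Witten map}\label{sec:ncqed}

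We consider $N_f$ Dirac fermions with masses $m_j>0$ and the action
\begin{equation}\label{eq:action}
 \mathcal{S}=\int\dd^dx\Big[\frac{1}{4e_0^2}\hat{F}_{\mu\nu}\star\hat{F}_{\mu\nu}
 +\sum_j\hat{\bar{\Psi}}_j\star\mathcal{D}_j\hat{\Psi}_j\Big]\,,\qquad
 \mathcal{D}_j=\slashed{\prt}+m_j-i\gamma_{\mu}\hat{A}_{\mu}\star{}\,.
\end{equation}
In terms of the ordinary spinors the Dirac operator is $\bar{M}\mathcal{D}_jM$.
Its determinant factorizes, and $\det\bar{M}M$ cancels against (\ref{eq:jac}).
Integrating out the fermions thus leaves the action
$\widetilde{W}[A]=W[\hat{A}[A]]$, where
\begin{equation}\label{eq:W}
 W[\hat{A}]=\frac{1}{4e_0^2}\int\dd^dx\,\hat{F}_{\mu\nu}\star\hat{F}_{\mu\nu}
 -\sum_j\Tr\ln\mathcal{D}_j\,.
\end{equation}

Let us see this cancellation in the one-loop self-energy. We expand
$\mathcal{D}=\sum_n\mathcal{D}^{(n)}$ and $M=\sum_nM_n$ in powers of $A$ and put
$S=(\mathcal{D}^{(0)})^{-1}$. The two diagrams with a fermion loop are
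\begin{align}
 \text{bubble}&=\tfrac12\Tr(S\mathcal{D}^{(1)})^2+X
   +\tfrac12\Tr(M_1^2+\bar{M}_1^2)\,,\nonumber\\
 \text{tadpole}&=-\Tr(S\mathcal{D}^{(2)})-X-\Tr(M_2+\bar{M}_2)\,,
 \label{eq:cancel}
\end{align}
with $X=\Tr S(\bar{M}_1\mathcal{D}^{(1)}+\mathcal{D}^{(1)}M_1
+\bar{M}_1\mathcal{D}^{(0)}M_1)$. The last terms of the two lines are removed by
the Jacobian, and $\Tr(S\mathcal{D}^{(2)})$ vanishes because its integrand is odd.
The phases cancel in $\Tr(S\mathcal{D}^{(1)})^2$. The sum is therefore exactly the
vacuum polarization of ordinary QED, for any map and also off
shell.\footnote{The singularity extracted from the fermion bubble in
Ref.~\cite{RT} belongs to $X$. We thus disagree with the statement made there that
all one-loop diagrams contribute to the pole with the same sign. The conclusion
that the mixing persists remains correct, because of the photon loops.}

The divergence of the fermion determinant is proportional to
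$\int\hat{F}\star\hat{F}$, as in ordinary Yang-Mills theory, and is absorbed into
$e_0$. The quadratic part of $W$ then has the kernel $e^{-2}f(q^2)P_{\mu\nu}(q)$,
where $P_{\mu\nu}=q^2\delta_{\mu\nu}-q_{\mu}q_{\nu}$ and the charge $e$ is fixed by
$f(0)=1$. For $d=4$ and $\alpha=e^2/4\pi$,
\begin{equation}\label{eq:f}
 f(q^2)=1-\frac{\alpha}{3\pi}\sum_j\varphi\Big(\frac{q^2}{m_j^2}\Big)\,,\qquad
 \varphi(y)=6\int_0^1\!\dd u\;u(1-u)\ln\big[1+u(1-u)y\big]\,.
\end{equation}

We count each closed fermion loop as a factor $N_f$ and hold $e^2N_f$ fixed. Then
$W$ is of order $N_f$, and the expansion in $1/N_f$ is the loop expansion for the
action $W$ (see e.g.\ \cite{Beneke}). The inverse photon propagator has the form
\begin{equation}\label{eq:inv}
 e^{-2}\big[f(k^2)P_{\mu\nu}(k)+\Pi_{\mu\nu}(k)+\mathcal{O}(N_f^{-2})\big]\,,
\end{equation}
apart from the gauge fixing term. Here $\Pi$ is the sum of all terms of order
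$e^2(e^2N_f)^n$ with $n\geq0$, and we treat it as a formal power series in
$e^2N_f$. If the gauge is fixed by adding $(\prt\cdot A)^2/2\xi e^2$, the ghosts
decouple, and $\Pi$ is generated by
\begin{equation}\label{eq:G1}
 \Gamma[A]=\tfrac12\Tr\ln\Big(\widetilde{W}''+\frac{R_0R_0^T}{\xi e^2}\Big)
 -\Tr\ln J+\Tr\ln L\,.
\end{equation}
Primes denote functional derivatives, and field independent constants are dropped
throughout. The counterterms of this order only shift $e_0$ and $m_j$ in $W$. They
add regular multiples of $P(k)$, which do not contribute on shell.

To extract the on-shell self-energy we take
\begin{equation}\label{eq:bg}
 A=t_1\,\ep\,\chi_k+t_2\,\ep'\chi_{-k}\,,\qquad k^2=k\cdot\ep=k\cdot\ep'=0\,,
\end{equation}
and work modulo $t_1^2$ and $t_2^2$. Then $\ep\cdot\Pi\cdot\ep'$ is $e^2$ times the
coefficient of $t_1t_2$ in $\Gamma$, per unit volume. By translation invariance
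$\hat{A}[A]=A+t_1t_2\,c$ with a constant vector $c$. Adding a constant to $\hat{A}$
changes neither $\hat{F}$ nor $R$, and in the fermion loop it only shifts the loop
momentum. Hence $W$ is invariant under such shifts, and $c$ can be dropped.

This background satisfies $W'=0$. At orders $t_1$ and $t_2$ this is the statement
$P(k)\ep=P(k)\ep'=0$. At order $t_1t_2$, $W'$ is a constant vector, and it vanishes
by the shift invariance. The chain rule and the derivative of the gauge identity
$W'R=0$ now give
\begin{equation}\label{eq:hess}
 \widetilde{W}''=J^TW''J\,,\qquad W''R=0\,.
\end{equation}

Following the standard argument for gauge independence \cite{DeWitt}, consider
\begin{equation}
 Z(B)=\tfrac12\Tr\ln(W''+BB^T)-\Tr\ln(B^TR)\,,
\end{equation}
where the operator $B$ maps scalars to vectors and is a positive multiple of $R_0$
at $A=0$. By (\ref{eq:hess}) we have $(W''+BB^T)R=B(B^TR)$, that is,
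$(W''+BB^T)^{-1}B=R(B^TR)^{-1}$. Therefore
\begin{equation}
 \delta Z=\Tr\big[\delta B^T(W''+BB^T)^{-1}B\big]
 -\Tr\big[\delta B^TR(B^TR)^{-1}\big]=0\,.
\end{equation}
We apply this along the segment joining $B_0=R/e$ to
$B_1=(J^T)^{-1}R_0/(e\sqrt{\xi})$. By (\ref{eq:orbit}), $B_1^TR$ is a constant
multiple of $R_0^TR_0L^{-1}$. Together with (\ref{eq:hess}) this shows that
$Z(B_1)$ equals (\ref{eq:G1}). Hence, on the background (\ref{eq:bg}),
\begin{equation}\label{eq:G1hat}
 \Gamma=Z(B_0)=\tfrac12\Tr\ln O^{\gamma}-\Tr\ln O^{\rm gh}\,,\qquad
 O^{\gamma}=W''+\frac{RR^T}{e^2}\,,\quad O^{\rm gh}=R^TR\,,
\end{equation}
with the operators evaluated at $\hat{A}=A$. The right-hand side depends neither on
the map nor on $\xi$.

\section{Photon self-energy corrections}

To evaluate (\ref{eq:G1hat}) we need the Hessian of $W$. With
$S_j=\mathcal{D}_j^{-1}$ it is
\begin{align}
 \int a'\cdot W''a&=\frac{1}{e_0^2}\int a'_{\mu}\Big(-\nabla^2a_{\mu}
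 +\nabla_{\mu}\nabla\!\cdot a+2i[\hat{F}_{\mu\nu}\strc a_{\nu}]\Big)\nonumber\\
 &\quad-\sum_j\Tr\big[(\slashed{a}'\star)\,S_j\,(\slashed{a}\,\star)\,S_j\big]\,.
 \label{eq:W2}
\end{align}
Let $O$ be either $O^{\gamma}$ or $O^{\rm gh}$. Each term of $Oa$ is a
$\star$-product with some factors $\hat{A}$ to the left of $a$ and some to the
right, weighted in momentum space by a kernel that does not depend on $\theta$.
This is evident for the local terms. In the fermion loop, associativity shows that
the total phase is the $\star$-product of the plane waves in their order along the
loop. The factors $\hat{A}$ from the first $S_j$ in (\ref{eq:W2}) thus stand to the
left of $a$, and those from the second stand to the right.

On the background (\ref{eq:bg}) we write $O=O_0+t_1O_1+t_2O_2+t_1t_2O_{12}$. Using
(\ref{eq:star}) and $k\cdot\kt=0$, and putting $\eta=e^{iq\cdot\kt/2}$, we have
\begin{align}
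 O_1\chi_q&=(\eta\,U_L+\eta^{-1}U_R)\,\chi_{q+k}\,,\qquad
 O_2\chi_{q+k}=(\eta^{-1}U'_L+\eta\,U'_R)\,\chi_q\,,\nonumber\\
 O_{12}\chi_q&=(T_0+\eta^2T_++\eta^{-2}T_-)\,\chi_q\,.\label{eq:kernels}
\end{align}
The vertex functions $U$, $U'$ and $T$ depend on $q$, $k$ and the polarizations,
but not on $\theta$. The labels $L$ and $R$ give the side on which the background
stands. In $T_0$ both background fields stand on the same side, in either order,
and in $T_{\pm}$ they stand on opposite sides. With $G=O_0^{-1}$ and
$\int_q=\int\dd^dq/(2\pi)^d$, the coefficient of $t_1t_2$ in $\Tr\ln O$ per unit
volume is
\begin{equation}\label{eq:I}
 \int_q\tr\big[G(q)O_{12}-G(q)O_2G(q+k)O_1\big]
 =\sum_{\sigma=0,\pm1}\int_qe^{i\sigma q\cdot\kt}\,I_{\sigma}(q,k)\,,
\end{equation}
where the $I_{\sigma}$ are $O(d)$ covariant and independent of $\theta$. Two
observations now allow us to do the integral.

The first is that on shell we may set $k=0$ in $I_{\sigma}$, keeping $\kt$ fixed,
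without making any approximation. At each order in $e^2N_f$, (\ref{eq:I}) is a sum
of ordinary Feynman integrals with one extra factor $e^{i\sigma q\cdot\kt}$.
Introduce Schwinger parameters for all lines and perform the Gaussian integrals
over all loop momenta. Since no $\gamma_5$ occurs, the remaining integrand depends
on $k$, $\kt$, $\ep$ and $\ep'$ only through their scalar products. The vector $k$,
as distinct from $\kt$, enters only through
\begin{equation}
 k^2\,,\qquad k\cdot\kt\,,\qquad k\cdot\ep\,,\qquad k\cdot\ep'\,,
\end{equation}
and all of these vanish. The integrand is thus the same as for $k=0$. In
Appendix~\ref{app} we show directly in four dimensions that the nonplanar terms
$\sigma=\pm1$ are finite off shell, and that they tend to this value as $k^2\to0$.

The second observation is that at $k=0$ all the vertex functions follow from
$O_0$. Their generating function is obtained by replacing each left factor
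$\hat{A}$ by a constant vector $v_L$ and each right factor by a constant vector
$v_R$. In the local terms this gives $\nabla\to i(q-v_L+v_R)$ and $\hat{F}\to0$.
With $S(p)=(i\slashed{p}+m_j)^{-1}$, the fermion loop becomes
\begin{equation}
 -\int_p\tr\big[\gamma_{\mu}S(p+q-v_L)\gamma_{\nu}S(p-v_R)\big]\,,
\end{equation}
which after the shift $p\to p+v_R$ also depends only on $q-v_L+v_R$. The generating
function is therefore $O_0(q-v_L+v_R)$.\footnote{For the one-loop diagrams, this
dependence on the difference of a left and a right field underlies Van Raamsdonk's
description of the leading singularity as a potential between the eigenvalues of a
matrix model \cite{VanRaamsdonk}; see also \cite{AL}.} Expanding it, and writing
$\prt_{\ep}=\ep\cdot\prt/\prt q$, we find at $k=0$
\begin{equation}\label{eq:soft}
 U_R=-U_L=\prt_{\ep}O_0\,,\quad U'_R=-U'_L=\prt_{\ep'}O_0\,,\quad
 T_0=-2T_{\pm}=2\,\prt_{\ep}\prt_{\ep'}O_0\,.
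\end{equation}

Both terms of (\ref{eq:I}) now carry the factor $2-\eta^2-\eta^{-2}$, and what
multiplies it is a total derivative,
\begin{equation}
 \tr\big[G\,\prt_{\ep}\prt_{\ep'}O_0-G\,(\prt_{\ep'}O_0)\,G\,(\prt_{\ep}O_0)\big]
 =\prt_{\ep}\prt_{\ep'}\tr\ln O_0\,.
\end{equation}
The matrix $e^2O_0^{\gamma}$ has $d-1$ eigenvalues $q^2f(q^2)$ and one eigenvalue
$q^2$, while $O_0^{\rm gh}=q^2$. Let $\doteq$ denote equality at $k^2=0$ between
polarizations orthogonal to $k$. We arrive at
\begin{align}
 \Pi_{\mu\nu}(k)&\doteq2e^2\int_q\big[1-\cos(q\cdot\kt)\big]\,
 \frac{\prt^2V}{\prt q_{\mu}\prt q_{\nu}}\,,\nonumber\\
 V(q)&=\frac{d-2}{2}\ln q^2+\frac{d-1}{2}\ln f(q^2)\,.\label{eq:master}
\end{align}
The planar term is the integral of a total derivative and vanishes. In the
nonplanar term we integrate by parts, which gives
$2e^2\kt_{\mu}\kt_{\nu}\int_qe^{iq\cdot\kt}\,V$. This Fourier transform is finite
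for $\kt\neq0$, and we can put $d=4$.

For $r=|\kt|>0$ we have
\begin{equation}\label{eq:FT}
 \int_q\frac{e^{iq\cdot\kt}}{q^2+s}=\frac{\sqrt{s}\,K_1(r\sqrt{s})}{4\pi^2r}\,,\qquad
 \int_qe^{iq\cdot\kt}\ln(q^2+s)=-\frac{s\,K_2(r\sqrt{s})}{2\pi^2r^2}\,,
\end{equation}
where $K_n$ are the modified Bessel functions. The second transform equals
$-1/\pi^2r^4$ at $s=0$. At each order in $\alpha$, $\ln f$ is a polynomial in the
functions $\varphi(q^2/m_j^2)$. It vanishes at $q^2=0$, grows like a power of
$\ln q^2$, and is analytic except for the cut $-q^2\geq s_0=4\min_jm_j^2$. Hence
\begin{equation}\label{eq:disp}
 \ln f(q^2)=-\int_{s_0}^{\infty}\frac{\dd s}{\pi}\,\delta(s)
 \Big[\frac1s-\frac{1}{s+q^2}\Big]\,,\qquad
 \delta(s):=-\operatorname{Im}\ln f(-s+i0)\,.
\end{equation}
The term $1/s$ does not contribute at $r>0$. Combining
(\ref{eq:master})--(\ref{eq:disp}), we obtain our main result. For an arbitrary
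map, for every $\kt\neq0$, and to all orders in $e^2N_f$,
\begin{align}
 \Pi_{\mu\nu}(k)&\doteq-\frac{2e^2}{\pi^2}\,
 \frac{\kt_{\mu}\kt_{\nu}}{\kt^4}\;C(|\kt|)\,,\label{eq:main}\\
 C(r)&=1-\frac{3r^3}{8\pi}\int_{s_0}^{\infty}\!\dd s\;\delta(s)\,
 \sqrt{s}\,K_1(r\sqrt{s})\,.\label{eq:C}
\end{align}
The first term, $C=1$, agrees in magnitude and sign with the known one-loop pole
\cite{Ruiz,VanRaamsdonk,MTY}. The term of order $\alpha^n$ in $C$ is the sum of all
$(n+1)$-loop diagrams with $n$ fermion loops.

The two-loop term can be found in closed form. Applying the second formula of
(\ref{eq:FT}) directly to (\ref{eq:f}), we get
\begin{equation}\label{eq:twoloop}
 C(r)=1-\frac{\alpha}{2\pi}\sum_jh(m_jr)+\mathcal{O}(\alpha^2N_f^2)\,,
\end{equation}
where, substituting $u=(1+\tanh t)/2$,
\begin{equation}
 h(z)=3z^2\int_0^1\!\dd u\;K_2\Big(\frac{z}{\sqrt{u(1-u)}}\Big)
 =3z^2\int_0^{\infty}\!\dd t\,\frac{K_2(2z\cosh t)}{\cosh^2t}\,.
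\end{equation}
From $(z^nK_n)'=-z^nK_{n-1}$ it follows that $h'=-6zg$, with
\begin{equation}
 g=z\int_0^{\infty}\!\dd t\,\frac{K_1(2z\cosh t)}{\cosh t}\,,\qquad
 g'=-2z\int_0^{\infty}\!\dd t\,K_0(2z\cosh t)=-zK_0(z)^2\,.
\end{equation}
The last step is the product formula for Bessel functions \cite{Watson}. Both $g$
and $h$ vanish at infinity. Integrating once gives $g=\frac12z^2(K_1^2-K_0^2)$, so
that $h'=-3z^3(K_1^2-K_0^2)$, and integrating again gives
\begin{equation}\label{eq:h}
 h(z)=z^2K_1(z)^2+z^3K_0(z)K_1(z)-z^4\big[K_1(z)^2-K_0(z)^2\big]\,.
\end{equation}
Since $K_1>K_0$, the function $h$ decreases strictly from $h(0)=1$ to zero. For
large $z$ it behaves as $\frac{3\pi}{4}ze^{-2z}$. Every charged fermion thus weakens
the pole at two loops. For $\kt\to0$ it does so by the relative amount
$\alpha/2\pi$, whatever its mass.

Finally, we determine the infrared behaviour at every order. Take equal masses $m$,
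put $b=\alpha N_f/3\pi$, and expand $\ln f=-\sum_nb^n\varphi^n/n$. Then
\begin{equation}
 C=1-\frac32\sum_{n\geq1}b^nc_n\,,\qquad
 c_n=-\frac{\pi^2r^4}{n}\int_qe^{iq\cdot\kt}\,\varphi^n\,.
\end{equation}
Let $\varphi_0=\ln(q^2/m^2)-\frac53$, so that
\begin{equation}
 \varphi-\varphi_0=6\int_0^1\!\dd u\;u(1-u)\ln\Big[1+\frac{m^2}{u(1-u)q^2}\Big]\,.
\end{equation}
It follows that $\varphi^n-\varphi_0^n$ is locally integrable, and that its
derivatives of order $l$ are $\mathcal{O}(|q|^{-2-l+\kappa})$ at large $q$ for any
small $\kappa>0$. Its Fourier transform is therefore $\mathcal{O}(r^{-2-\kappa})$.
The transform of $\varphi_0^n$ is the $n$th derivative at $t=0$ of
\begin{equation}
 \int_qe^{iq\cdot\kt}\,e^{t\varphi_0}
 =-\frac{t}{\pi^2r^4}\,\frac{\Gamma(2+t)}{\Gamma(1-t)}
 \Big(\frac{4e^{-5/3}}{m^2r^2}\Big)^{t}\,.
\end{equation}
For $mr\to0$ we thus find
\begin{equation}\label{eq:cn}
 c_n=\frac{\dd^{n-1}}{\dd t^{n-1}}\bigg[\frac{\Gamma(2+t)}{\Gamma(1-t)}
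 \Big(\frac{4e^{-5/3}}{m^2r^2}\Big)^{t}\bigg]_{t=0}
 +\mathcal{O}\big((mr)^{2-\kappa}\big)\,.
\end{equation}
With $\lambda=\ln(4/m^2r^2)-2\gamma_E-\frac53$, the terms through four loops are
\begin{equation}
 C\simeq1-\frac32\Big[\,b+b^2(\lambda+1)+b^3(\lambda^2+2\lambda)+\dots\Big]\,.
\end{equation}
The leading logarithm of $c_n$ is $\lambda^{n-1}$. Summing these terms gives
\begin{equation}\label{eq:LL}
 C\simeq1-\frac{N_f}{2\pi}\,\frac{\alpha}{1-b\lambda}\,,
\end{equation}
in which the last factor is the running coupling of ordinary QED at a momentum of
order $1/|\kt|$.

\section{Conclusions and remarks}

We have obtained the on-shell photon self-energy of NCQED to all orders
$e^2(e^2N_f)^n$. Inserting it into (\ref{eq:inv}) gives the dispersion relations to
first order in $1/N_f$ at fixed $\kt$. The photon polarized orthogonally to $\kt$
stays massless, and the photon polarized along $\kt$ obeys
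\begin{equation}
 E^2=\mathbf{k}^2-\frac{8\alpha}{\pi\kt^2}\,C(|\kt|)\,.
\end{equation}
No choice of path in $\theta$-space, and no other ambiguity of the map, alters this
relation. A model in which the on-shell pole cancels (compare \cite{HTY}) must
differ from (\ref{eq:action}) by more than a choice of map.

That fundamental matter plays no part in UV/IR mixing is true only at one loop. At
two loops each charged fermion changes the coefficient of the pole, and a heavy
fermion decouples only when $m|\kt|\gg1$. From three loops on the singularity is no
longer a pure pole: the $\ell$-loop term that we have computed grows like
$|\ln m^2\kt^2|^{\ell-2}/\kt^2$. By (\ref{eq:LL}), a photon of small momentum is
sensitive to the charge at the large scale $1/|\kt|$.

Our results are perturbative. In particular, (\ref{eq:LL}) vanishes only where $N_f$
times the running coupling reaches $2\pi$, close to the Landau pole, and we do not
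regard this zero as a cure for the instability. We have not treated the next order
in $1/N_f$, which begins with the two-loop diagrams without fermions. There the
one-loop pole itself appears inside a loop, where it is expected to produce
nonintegrable singularities \cite{MRS,Ruiz}.

\appendix

\section{Vertex functions and the on-shell limit}\label{app}

Here we work in four dimensions, at a fixed order in $e^2N_f$, with real $k$ and
$|k|\leq1$ in some unit of mass. We replace $\kt$ by an independent vector $y\neq0$
and show that
\begin{equation}
 N_{\pm}(k,y)=\int_qe^{\pm iq\cdot y}I_{\pm}(q,k)
\end{equation}
is finite, and continuous at $k=0$. From (\ref{eq:kernels}) and (\ref{eq:I}),
\begin{equation}
 I_+=\tr\big[G(q)T_+-G(q)U'_R\,G(q+k)U_L\big]\,,
\end{equation}
and $I_-$ follows by exchanging $T_+\leftrightarrow T_-$ and $L\leftrightarrow R$.

The local terms contribute polynomials to the vertex functions. A fermion of mass
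$m$ contributes
\begin{align}
 U_L^{\rho\sigma}&=-\int_p\tr\big[\gamma^{\rho}S(p+q+k)\,i\slashed{\ep}\,S(p+q)
   \gamma^{\sigma}S(p)\big]\,,\nonumber\\
 U_R'^{\rho\sigma}&=-\int_p\tr\big[\gamma^{\rho}S(p+q+k)\gamma^{\sigma}S(p)\,
   i\slashed{\ep}'S(p+k)\big]\,,\\
 T_+^{\rho\sigma}&=-\int_p\tr\big[\gamma^{\rho}S(p+q+k)\,i\slashed{\ep}\,S(p+q)
   \gamma^{\sigma}S(p)\,i\slashed{\ep}'S(p+k)\big]\,,\nonumber
\end{align}
and similarly for the vertices in $I_-$. We combine the propagators that contain
$q$ with a Feynman parameter $u$, the others with a parameter $v$, and the two
groups with a parameter $t$. In the triangles $u$ or $v$ is fixed at $0$ or $1$.
After integration over $p$ and subtraction of the pole, each vertex is a parameter
integral of polynomials multiplied by $1$, $\ln\Delta$, $\Delta^{-1}$ or
$\Delta^{-2}$, where
\begin{equation}
 \Delta=m^2+\tau Q^2+\big[tu(1-u)+(1-t)v(1-v)\big]k^2\,,
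\end{equation}
with $\tau=t(1-t)$ and $Q=q+(u-v)k$. Since $\Delta\geq m^2$, the vertices are smooth
in $q$ and $k$. Moreover,
\begin{equation}
 \frac{|\prt_q\Delta|}{\Delta}\leq2\sqrt{\frac{\tau}{\Delta}}\,,\qquad
 \frac{|\prt_q^2\Delta|}{\Delta}\leq\frac{2\tau}{\Delta}\,,\qquad
 \frac{\tau}{\Delta}\leq\frac{1}{4m^2+Q^2}\,.
\end{equation}
The vertices are thus polynomially bounded, and each derivative with respect to $q$
improves the bound by one power of $|q|$, uniformly in $k$ and in the parameters.
The same holds for $G(q)$ and $G(q+k)$ when $|q|\geq2$.

We split $N_{\pm}$ with a smooth cutoff into parts supported in $|q|\geq2$ and in
$|q|\leq3$. In the first part we write $e^{\pm iq\cdot y}$ as
$(-\prt_q^2/y^2)^ne^{\pm iq\cdot y}$ and integrate by parts. For large $n$ the
integrand has an integrable bound independent of $k$, so this part is finite and
continuous.

For the second part, (\ref{eq:soft}) and $\prt_qO_0(0)=0$ show that $U$ and $U'$
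vanish at $q=k=0$. Being smooth, they are bounded by a constant times
$|q|+|q+k|$. Since $|G(q)|\leq\mathrm{const}/q^2$ on bounded sets,
\begin{equation}
 |I_{\pm}(q,k)|\leq\mathrm{const}\,\Big[\frac{1}{q^2}+\frac{1}{(q+k)^2}\Big]\,,
 \qquad|q|\leq3\,.
\end{equation}
The right-hand side is bounded in $L^{3/2}$ of this ball uniformly in $k$, so the
integrands are uniformly integrable. They converge pointwise for $q\neq0$ as
$k\to0$, and hence the integrals converge.

If $y$, $\ep$ and $\ep'$ are orthogonal to $k$, covariance gives
\begin{equation}
 N_{\pm}=\Phi_1(k^2,y^2)\,\ep\cdot\ep'+\Phi_2(k^2,y^2)\,(\ep\cdot y)(\ep'\cdot y)\,.
\end{equation}
The form factors depend on $k$ only through $k^2$. Approaching the light cone from
the spacelike side at fixed $\kt^2$ is therefore the same limit as $k\to0$ at fixed
$y$. By the continuity just shown, this limit of the nonplanar terms exists and
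equals (\ref{eq:main}).

\end{document}
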